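\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RL}{\partial_t^{\alpha}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Universal Profiles and Complete Asymptotic Expansions for\\ Time-Fractional Nonlinear Diffusion Equations\\ in Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for $\RL(u-u_0)=\Delta\Phi(u)$, $0<\alpha<1$, in an arbitrary bounded domain.
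For every increasing homeomorphism $\Phi$ of $\R$ with $\Phi(0)=0$, and every datum of any sign in $H^{-1}$ or in a weighted $L^1$ space,
we show that $t^\alpha\Phi(u)$ converges, together with its Laplacian, to the Green potential of $u_0/\Gamma(1-\alpha)$.
For $\Phi(u)=u^m$, $m>0$, and nonnegative data, we expand $t^\alpha u^m$ to all orders in powers of $t^{-\alpha/m}$, $t^{-1}$, and $\log t$, uniformly in relative error.
We give a necessary and sufficient condition on the datum for this expansion to hold.
For sign-changing data we find the second term, and show that the complete expansion can fail.
\end{abstract}

\section{Introduction}
We study the behavior as $t\to\infty$ of solutions to
\begin{equation}\label{P}\tag{P}
\left\{\begin{array}{ll}
\RL(u-u_0)=\Delta\Phi(u), & x\in\Omega,\quad t>0,\\[3pt]
u=0, & x\in\partial\Omega,\quad t>0,\\[3pt]
u(x,0)=u_0(x), & x\in\Omega.
\end{array}\right.
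\end{equation}
Here $0<\alpha<1$, $\Omega$ is any bounded domain in $\R^N$, $N\ge1$, and $\Phi$ is an increasing homeomorphism of $\R$ with $\Phi(0)=0$.
The main example is $\Phi(r)=r^m:=|r|^{m-1}r$ with $m>0$.
The Riemann--Liouville derivative is
$$
\RL z:=\frac{\dee}{\dee t}(g_{1-\alpha}*z),\qquad g_\beta(t):=\frac{t^{\beta-1}}{\Gamma(\beta)},
$$
with $*$ the convolution in time over $(0,t)$. We put $c_\alpha:=1/\Gamma(1-\alpha)$ and $\|\cdot\|_p:=\|\cdot\|_{L^p(\Omega)}$.

Let $G$ be the Green operator of the Dirichlet Laplacian $-\Delta$, let $\zeta:=G1$, and let $L^1_\zeta:=L^1(\Omega,\zeta\,\dee x)$.
Since $\|G|f|\|_1=\|\zeta f\|_1$, the operator $G$ maps $L^1_\zeta$ into $L^1$. It is injective because $-\Delta Gf=f$ in distributions.
We use the norm $\|f\|_{H^{-1}}=\|\nabla Gf\|_2$.
The letter $X$ stands for one of the spaces $H^{-1}(\Omega)$, $L^1(\Omega)$, $L^1_\zeta$.

\begin{definition}
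Let $u_0\in X$. An $X$-solution to \eqref{P} is a function $u\in C([0,\infty);X)$ with $u(0)=u_0$ which is locally Lipschitz from $(0,\infty)$ into $X$ and satisfies
$$
u(t)\in L^1_{\rm loc}(\Omega),\qquad \Phi(u(t))=-G\,\RL(u-u_0)(t)\qquad\text{for every }t>0.
$$
\end{definition}

Every $u_0\in X$ has exactly one $X$-solution, and this notion extends the $H^{-1}$-solutions of \cite{A,BGI,K} (see Section~\ref{S3}).
For the existence theory of \eqref{P} we refer to \cite{A,BGI,G,KK,WWZ}.

Decay estimates for $\Phi(r)=r^m$ go back to Vergara and Zacher \cite{VZ}.
Bonforte, Gualdani, and Ibarrondo \cite{BGI} obtained smoothing effects, boundary estimates, and the two-sided bound $\|u(t)\|_p\asymp t^{-\alpha/m}$ for nonnegative solutions.
For $m=1$, the limit of $t^\alpha u$ is a potential of $u_0$; see Li, Liu, and Yamamoto \cite{LLY} for bounded domains and Cort\'azar, Quir\'os, and Wolanski \cite{CQW} for $\R^N$.
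The nonlinear profile was found by Kametaka \cite{K}, whose theorem is our starting point. Set
$$
V:=c_\alpha Gu_0,\qquad\text{and, if }\Phi(r)=r^m,\qquad S:=V^{1/m},\quad \sigma:=\frac{\alpha}{m}.
$$
Suppose that $\partial\Omega$ is smooth, $N\ge3$, and $0\le u_0\in L^{p_0}(\Omega)$ with $p_0>N/2$ and $p_0\ge m+1$. Then \cite[Theorem~1.1]{K} asserts that
\begin{equation}\label{old}
t^\sigma u(t)\to S\quad\text{and}\quad t^\alpha u^m(t)\to V\qquad\text{in }L^p(\Omega),\quad 1\le p<\infty.
\end{equation}
The proof there rests on an entropy inequality.

For $\alpha=1$ the profile is that of a separable solution, and so depends on the nonlinearity.
In that case rates of convergence and finer asymptotics have been studied in detail (see \cite{V} for $m>1$ and \cite{BF,CMS} for $m<1$).
For $\alpha<1$ and $m=1$, higher-order terms can be read off from the Mittag-Leffler function, but no such formula is available when $m\ne1$.
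This raises two questions: which hypotheses does \eqref{old} really need, and what follows the leading term?

Our first theorem removes the assumptions on the nonlinearity, the sign, the dimension, and the boundary. It also enlarges the class of data and strengthens the convergence.

\begin{theorem}\label{T1}
Let $u$ be the $X$-solution to \eqref{P} with $u_0\in X$.
\begin{itemize}
\item[\rm(i)] We have
$$
\lim_{t\to\infty}\bigl\|\Delta\bigl(t^\alpha\Phi(u(t))-V\bigr)\bigr\|_X=0.
$$
In particular, $t^\alpha\Phi(u(t))\to V$ in $H^1_0(\Omega)$ for every $u_0\in H^{-1}(\Omega)$.
\item[\rm(ii)] Let $X=L^1_\zeta$ and $1\le p\le\infty$. If $G|u_0|\in L^p(\Omega)$, then $t^\alpha\Phi(u(t))\to V$ in $L^p(\Omega)$.
If $\Phi(r)=r^m$ and $(G|u_0|)^{1/m}\in L^p(\Omega)$, then $t^\sigma u(t)\to S$ in $L^p(\Omega)$.
\end{itemize}
\end{theorem}

The main result answers the second question to all orders. For $0\le u_0\in L^1_\zeta$ with $u_0\not\equiv0$, we have $V>0$, and we define the Banach space
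$$
Z:=\{f\in L^1_\zeta:\ \|f\|_Z<\infty\},\qquad \|f\|_Z:=\bigl\|G|f|/V\bigr\|_\infty .
$$
We also set
$$
\Lambda:=\{j\sigma+k:\ j,k=0,1,2,\dots\}\setminus\{0\},\qquad
\Theta(a):=\frac{\Gamma(1-a)}{\Gamma(1-\alpha-a)},\qquad
\kappa_k:=\frac{c_\alpha\Gamma(1+\alpha+k)}{\Gamma(\alpha)\,k!}.
$$

\begin{theorem}\label{T2}
Let $\Phi(r)=r^m$ with $m>0$, let $0\le u_0\in L^1_\zeta$ with $u_0\not\equiv0$, and let $u$ be the $L^1_\zeta$-solution. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $GS\le CS^m$ a.e.\ in $\Omega$ for some constant $C$.
\item[\rm(b)] $\|t^\sigma u(t)/S-1\|_\infty\to0$ as $t\to\infty$.
\item[\rm(c)] There are $f_{\gamma,l}\in Z$, for $\gamma\in\Lambda$ and $0\le l\le l_\gamma<\infty$, such that for every $\beta>0$
$$
\Bigl\|-t^\alpha\Delta u^m(t)-c_\alpha u_0-\sum_{\gamma\le\beta}\sum_{l}t^{-\gamma}(\log t)^lf_{\gamma,l}\Bigr\|_Z=o(t^{-\beta})\quad\text{as }t\to\infty.
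$$
\end{itemize}
In that case, for every $\beta>0$,
\begin{equation}\label{exp}
\Bigl\|\frac1V\Bigl(t^\alpha u^m(t)-V-\sum_{\gamma\le\beta}\sum_l t^{-\gamma}(\log t)^l\,Gf_{\gamma,l}\Bigr)\Bigr\|_\infty=o(t^{-\beta}).
\end{equation}
If $\sigma$ is irrational, then no logarithms occur, and
\begin{equation}\label{rec}
f_{a,0}=-\Theta(a)U_a\quad(a\in\Lambda\setminus\N),\qquad
f_{k+1,0}=\kappa_k\ {\rm f.p.}\!\int_0^\infty s^ku(s)\,\dee s\quad(k=0,1,\dots).
\end{equation}
Here $u\sim\sum_aU_at^{-a}$ is obtained by raising the expansion \eqref{exp} to the power $1/m$, and the finite part is the constant term in the expansion of $\int_0^Ts^ku\,\dee s$ as $T\to\infty$.
\end{theorem}

Note that $U_\sigma=S$ and that $U_a$ involves only the coefficients with $\gamma\le a-\sigma$. Thus \eqref{rec} is a recursion, driven by $u_0$ and the time moments of $u$.

The last theorem identifies the first correction, also for sign-changing data. Put
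$$
(\omega(t),f_*):=\left\{\begin{array}{ll}
\bigl(t^{-\sigma},\ -\Theta(\sigma)S\bigr) & \text{if }m>\alpha,\\[3pt]
\bigl(t^{-1}\log t,\ \kappa_0S\bigr) & \text{if }m=\alpha,\\[3pt]
\bigl(t^{-1},\ \kappa_0\int_0^\infty u(s)\,\dee s\bigr) & \text{if }0<m<\alpha.
\end{array}\right.
$$

\begin{theorem}\label{T3}
Let $\Phi(r)=r^m$ with $m>0$.
\begin{itemize}
\item[\rm(i)] Let $u_0\in L^{p_0}(\Omega)$, $p_0>\max\{1,N/2\}$, be of any sign. Then
$$
\frac{t^\alpha u^m(t)-V}{\omega(t)}\to Gf_*\quad\text{in }H^1_0(\Omega)\cap L^\infty(\Omega).
$$
\item[\rm(ii)] Assume the hypotheses of Theorem~\ref{T2} and condition {\rm(a)}. If $m=\alpha/(1-\alpha)$, so that $\Theta(\sigma)=0$, replace the pair above by
$$
(\omega(t),f_*):=\Bigl(t^{-1},\ \kappa_0\int_0^\infty\bigl(u(s)-s^{-\sigma}S\bigr)\,\dee s\Bigr).
$$
Then, for every $m>0$, we have $f_*\ne0$, and $\omega(t)f_*$ is the leading term of the sum in {\rm(c)}.
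Hence $\|t^\sigma u(t)/S-1\|_\infty/\omega(t)$ has a finite positive limit.
\end{itemize}
\end{theorem}

\begin{remark}\label{R1}
(i) Suppose that $\partial\Omega$ is smooth and $0\le u_0\not\equiv0$. Hopf's lemma gives $\zeta\le CV$, so (a) holds whenever $V$ is bounded.
\emph{All three theorems therefore apply under the hypotheses of \cite{K}.}
If $m\ge1$, then (a) holds for every such $u_0\in L^1_\zeta$, since $S\le1+V$ and $GV\le CV$ by the 3G inequality (see \cite{CZ}).
If $u_0\notin L^1_\zeta$, then $Gu_0\equiv\infty$ and there is no profile.

(ii) For $m<1$, condition (a) is the one found by Kalton and Verbitsky \cite{KV} and by Brezis and Cabr\'e \cite{BCa} for the solvability of $-\Delta w=w^{1/m}+\varepsilon u_0$ with small $\varepsilon>0$.
For example, if $0\in\Omega$ and $u_0=|x|^{-q}$ with $2<q<N$, it holds exactly when $q\le2/(1-m)$.

(iii) The series in \eqref{exp} need not converge. If $m=1$ and $u_0$ is the first eigenfunction, it reduces to the divergent asymptotic series of the Mittag-Leffler function.

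(iv) The sign condition in Theorem~\ref{T2} cannot be dropped, even for $u_0\in C_c^\infty(\Omega)$ and an expansion in $L^1(\Omega)$; see Section~\ref{S7}.
For sign-changing data, Theorem~\ref{T3}\,(i) determines the exact rate only when $f_*\ne0$. We do not decide whether $f_*$ can vanish for a nonzero datum when $m<\alpha$.
\end{remark}

The proofs do not use an entropy. They start from the fact that the error
\begin{equation}\label{R}
R(t):=-t^\alpha\Delta\Phi(u(t))-c_\alpha u_0=-t^\alpha\RL u(t),\qquad GR(t)=t^\alpha\Phi(u(t))-V,
\end{equation}
is a derivative of $u$ of order less than one. We compare $u$ with its dilations in time and close the estimate by interpolation.
Comparison with dilations is an idea of B\'enilan and Crandall \cite{BC}, used for \eqref{P} in \cite{BGI}.
Testing with Green potentials, in the spirit of Bonforte and V\'azquez \cite{BV}, makes the estimates pointwise.

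For Theorem~\ref{T2} we localize the equation to times of order $T$. The distant past then enters only through moments, as in the asymptotic analysis of scalar Abel--Volterra equations by Handelsman and Olmstead \cite{HO}.
The difficulty is that each formal iteration of \eqref{R} costs $\alpha$ time derivatives, and we control only one.
We avoid this loss by working with time averages, for which Kato's inequality gains a factor $T^{-\sigma}$ at each step at no cost in regularity.

Section~\ref{S2} contains the basic inequalities. In Section~\ref{S3} we construct solutions and estimate their fractional derivative.
Sections~\ref{S4}--\ref{S6} prove the three theorems in turn, and Section~\ref{S7} gives the example announced in Remark~\ref{R1}\,(iv).

\section{Preliminaries}\label{S2}
Put $\nu(t):=-g_{1-\alpha}'(t)=\alpha c_\alpha t^{-1-\alpha}$. The binomial series gives
\begin{equation}\label{nu}
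t^\alpha\nu(t-s)=\sum_{k\ge0}\kappa_ks^kt^{-k-1},\qquad 0\le s<t.
\end{equation}
Let $z\in L^1_{\rm loc}([0,\infty);Y)$, with $Y$ a Banach space, be Lipschitz near $t>0$. Then $g_{1-\alpha}*z$ is $C^1$ near $t$, and we have Marchaud's formula
\begin{equation}\label{mar}
\RL z(t)=g_{1-\alpha}(t)z(t)+\int_0^t\nu(t-s)\bigl(z(t)-z(s)\bigr)\,\dee s.
\end{equation}
It has two immediate consequences. First, for a smooth scalar function $\eta$,
\begin{equation}\label{prod}
\RL(\eta z)(t)=\eta(t)\RL z(t)+\int_0^t\nu(t-s)\bigl(\eta(t)-\eta(s)\bigr)z(s)\,\dee s.
\end{equation}
Second, let $\mathsf p$ be a continuous sublinear functional on $Y$, and let $\ell\le\mathsf p$ be linear with $\ell(z(t))=\mathsf p(z(t))$. Then
\begin{equation}\label{conv}
\RL[\mathsf p(z)](t)\le\ell\bigl(\RL z(t)\bigr).
\end{equation}

For a continuous norm $\|\cdot\|$ on $Y$ we write
$$
[z]_t:=\sup_{t/2\le s<t}\frac{t\,\|z(t)-z(s)\|}{t-s},\qquad \langle z\rangle_t:=\frac1t\int_0^t\|z(s)\|\,\dee s.
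$$

\begin{lemma}\label{Lint}
For $z$ as above and $0<\varepsilon\le1/2$,
$$
\|z(t)\|+t^\alpha\|\RL z(t)\|\le C_\alpha\bigl(\varepsilon^{1-\alpha}[z]_t+\varepsilon^{-1-\alpha}\langle z\rangle_t\bigr).
$$
\end{lemma}
\begin{proof}
Averaging over $((1-\varepsilon)t,t)$ gives $\|z(t)\|\le\varepsilon[z]_t+\varepsilon^{-1}\langle z\rangle_t$. By \eqref{mar},
$$
\RL z(t)=\int_{(1-\varepsilon)t}^t\nu(t-s)(z(t)-z(s))\,\dee s+g_{1-\alpha}(\varepsilon t)z(t)-\int_0^{(1-\varepsilon)t}\nu(t-s)z(s)\,\dee s.
$$
The three terms are bounded by $C_\alpha t^{-\alpha}$ times $\varepsilon^{1-\alpha}[z]_t$, $\varepsilon^{-\alpha}\|z(t)\|$, and $\varepsilon^{-1-\alpha}\langle z\rangle_t$, respectively.
\end{proof}

We need Kato's inequality in the following form.

\begin{lemma}\label{Lkato}
Let either $\rho=G\psi$ with $0\le\psi\in L^\infty(\Omega)$ and $f\in L^1_\zeta$, or $\rho=1$, $\psi=0$, and $f\in L^1(\Omega)$. Then
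$$
\int_\Omega\psi\,[Gf]_+\,\dee x\le\int_{\{Gf>0\}}\rho f\,\dee x,\qquad
\int_\Omega\psi\,|Gf|\,\dee x\le\int_\Omega\rho f\sign(Gf)\,\dee x.
$$
\end{lemma}
\begin{proof}
Let $j\in C^2(\R)$ be convex, with $j=0$ on $(-\infty,0]$, $j'\le1$, and $j''$ bounded.
If $f$ is bounded and $w=Gf$, the test function $\rho j'(w)\in H^1_0(\Omega)$ gives
$$
\int_\Omega\rho fj'(w)\,\dee x\ge\int_\Omega\nabla\rho\cdot\nabla j(w)\,\dee x=\int_\Omega\psi j(w)\,\dee x.
$$
The inequality between the outer terms extends to all $f$ by density. Letting $j'\to\one_{(0,\infty)}$ proves the first claim. Adding the first claim for $f$ and for $-f$ proves the second.
\end{proof}

We call a norm on $X$ \emph{admissible} if it is the norm of $X$, or if $X=L^1_\zeta$ and it has the form
\begin{equation}\label{adm}
\|f\|=\|\rho f\|_1=\int_\Omega\psi\,G|f|\,\dee x,\qquad \rho=G\psi,\quad 0\le\psi\in L^\infty(\Omega),\quad\psi\not\equiv0.
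\end{equation}
If $\Phi(v)=Gf$ with $f\in X$, we write $Av:=f$. The equation in \eqref{P} then reads
$$
\RL u+Au=g_{1-\alpha}(t)u_0.
$$
The operator $A$ is accretive in every admissible norm. That is, if $v,\hat v\in X\cap L^1_{\rm loc}(\Omega)$ and $Av,A\hat v\in X$, there is a linear functional $\ell$ with
\begin{equation}\label{acc}
|\ell(\cdot)|\le\|\cdot\|,\qquad \ell(v-\hat v)=\|v-\hat v\|,\qquad \ell(Av-A\hat v)\ge0.
\end{equation}
For the norms $\|\rho f\|_1$, take $\ell(f)=\int_\Omega\rho f\sign(v-\hat v)\,\dee x$ and use Lemma~\ref{Lkato}.
For $H^{-1}$, we need $\langle v-\hat v,\Phi(v)-\Phi(\hat v)\rangle\ge0$.
This follows from the theorem of Brezis and Browder \cite{BB}: in any open set, if $f\in H^{-1}\cap L^1_{\rm loc}$, $w\in H^1_0$, and $fw\ge0$, then $\langle f,w\rangle=\int fw\,\dee x$.

\begin{lemma}\label{Lmax}
Let $z\in C([0,\infty);X)$ be locally Lipschitz on $(0,\infty)$. Suppose that, for each $t>0$, $z(t)$ is a positive multiple of $v(t)-\hat v(t)$, with $v(t),\hat v(t)$ as in \eqref{acc}, and
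$$
\RL z+\chi(t)(Av-A\hat v)=F,\qquad \chi(t)\ge0.
$$
Then, in every admissible norm and for every $T>0$,
$$
\max_{[0,T]}\|z\|\le\max\Bigl\{\|z(0)\|,\ \Gamma(1-\alpha)\sup_{0<t\le T}t^\alpha\|F(t)\|\Bigr\}.
$$
\end{lemma}
\begin{proof}
If the maximum is attained at $t>0$, then \eqref{mar} and \eqref{acc} give
$g_{1-\alpha}(t)\|z(t)\|\le\ell(\RL z(t))\le\|F(t)\|$.
\end{proof}

The last lemma computes the derivative of a truncated power.

\begin{lemma}\label{Lpow}
For $a\in\mathbb C\setminus\{1,2,\dots\}$ and $t>1$,
\begin{equation}\label{pow}
t^\alpha\RL\bigl(\one_{[1,\infty)}t^{-a}\bigr)=\Theta(a)t^{-a}+\sum_{k\ge0}\frac{\kappa_k}{k+1-a}\,t^{-k-1}.
\end{equation}
For every $a>0$ and integer $l\ge0$, the function $t^\alpha\RL(\one_{[1,\infty)}t^{-a}(\log t)^l)$ equals, for $t>1$, the product of $t^{-a}$ and a polynomial in $\log t$, plus a convergent power series in $1/t$ without constant term.
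\end{lemma}
\begin{proof}
If $\operatorname{Re}a<1$, then $t^\alpha\RL t^{-a}=\Theta(a)t^{-a}$, and $\RL(\one_{(0,1)}t^{-a})=-\int_0^1\nu(t-s)s^{-a}\,\dee s$ for $t>1$.
So \eqref{pow} follows from \eqref{nu}. Its left-hand side is entire in $a$ by \eqref{mar}, and the identity extends by analytic continuation.
For the second claim, differentiate $l$ times in $a$ by Cauchy's formula on a small circle, and evaluate the right-hand side term by term by residues.
\end{proof}

\section{Estimates for the fractional derivative of solutions}\label{S3}
Call $u_0$ \emph{regular} if $\Phi(u_0)\in C_c^\infty(\Omega)$. Regular data approximate every function in $C_c(\Omega)$ uniformly, so they are dense in $X$ and in $L^p(\Omega)$ for $p<\infty$.
The next lemma is essentially due to Gripenberg \cite{G}. We include a proof because we need several norms at once in a nonsmooth domain.

\begin{lemma}\label{Lreg}
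For regular $u_0$ there is a bounded function $u$ which is an $X$-solution for all three spaces $X$ and satisfies $\|u(t)-u(s)\|_X\le C|t^\alpha-s^\alpha|$.
\end{lemma}
\begin{proof}
Let $\|\cdot\|$ be the norm of $H^{-1}$ or $L^1$.
For $f\in L^\infty$, the equation $v+n^{-1}Av=f$ has a solution $v=J_nf$ with $\|v\|_\infty\le\|f\|_\infty$.
To see this, truncate $\Phi^{-1}$ at the values $\pm\|f\|_\infty$, solve for $\Phi(v)\in H^1_0$ by convex minimization, and use the weak maximum principle.
By \eqref{acc}, $J_n$ is nonexpansive for $\|\cdot\|$.

Let $h_n$ solve $h_n+nh_n*g_\alpha=ng_\alpha$. In terms of the Mittag-Leffler function, $h_n=-\frac{\dee}{\dee t}E_{\alpha,1}(-nt^\alpha)$, so $h_n>0$ and $\int_0^\infty h_n=1$.
The contraction principle, applied to the functions in $C([0,T];L^1)$ bounded by $\|u_0\|_\infty$, gives a global solution of
$$
u_n=J_n\bigl(u_0+h_n*(u_n-u_0)\bigr),\qquad |u_n|\le\|u_0\|_\infty.
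$$
Set $u_n(t)=u_0$ for $t<0$. Then, for all $t\in\R$,
$$
u_n(t)=J_n\Bigl(\int_0^\infty h_n(r)u_n(t-r)\,\dee r+n^{-1}\one_{\{t<0\}}Au_0\Bigr).
$$
For $\tau>0$, the function $d(t):=\|u_n(t)-u_n(t-\tau)\|$ therefore satisfies $d\le h_n*d+n^{-1}\|Au_0\|\one_{[0,\tau)}$ on $[0,\infty)$.
The function $q_n:=(n^{-1}+g_{1+\alpha})\one_{[0,\infty)}$ satisfies $q_n-h_n*q_n=n^{-1}$ there. Since $\int_0^Th_n<1$ for every $T$, comparison yields
\begin{equation}\label{equi}
\|u_n(t)-u_n(t-\tau)\|\le\|Au_0\|\bigl(q_n(t)-q_n(t-\tau)\bigr).
\end{equation}
Inserting this in $Au_n(t)=n\int_0^\infty h_n(r)(u_n(t-r)-u_n(t))\,\dee r$ gives $\|Au_n(t)\|\le\|Au_0\|$ for $t\ge0$.

Thus $\Phi(u_n(t))$ is bounded in $H^1_0$, and $\{u_n(t)\}_n$ is precompact in $L^2$.
By \eqref{equi} and the Arzel\`a--Ascoli theorem, a subsequence converges in $L^1\cap H^{-1}$, locally uniformly in $t\ge0$. The limit $u$ has the stated modulus of continuity, and $u(0)=u_0$.
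The equation for $u_n$ gives $u_n-u_0+n^{-1}Au_n+g_\alpha*Au_n=0$. In the limit,
$G(u-u_0)+g_\alpha*\Phi(u)=0$. Convolving with $g_{1-\alpha}$ and differentiating completes the proof.
\end{proof}

\begin{proposition}\label{Pkey}
Every $u_0\in X$ has a unique $X$-solution. In every admissible norm and for all $t>0$, two solutions satisfy $\|u(t)-\hat u(t)\|\le\|u_0-\hat u_0\|$, and
\begin{equation}\label{key1}
[u]_t+\|R(t)\|\le C_\alpha\|u_0\|.
\end{equation}
If $\Phi(r)=r^m$, then also
\begin{equation}\label{key2}
[u]_t+\|R(t)\|\le\frac{C_{\alpha,m}}{t}\int_0^t\|u(s)\|\,\dee s.
\end{equation}
\end{proposition}
\begin{proof}
Lemma~\ref{Lmax} with $z=u-\hat u$ and $F=g_{1-\alpha}(t)(u_0-\hat u_0)$ gives the contraction estimate. Uniqueness and the bound $\|u(t)\|\le\|u_0\|$ follow.

\emph{Regular data.} Fix $T>0$. To prove \eqref{key1}, put $\theta=0$ and $I=T\|u_0\|$. To prove \eqref{key2}, put $\theta=\sigma$ and $I=\int_0^T\|u\|\,\dee s$. Define
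$$
L:=\sup_{0<t\le T}t\,[u]_t,\qquad B:=\sup_{0<t\le T}t\bigl(\|u(t)\|+t^\alpha\|\RL u(t)\|\bigr).
$$
Lemma~\ref{Lreg} shows that $L<\infty$, and Lemma~\ref{Lint} gives
\begin{equation}\label{BL}
B\le C\bigl(\varepsilon^{1-\alpha}L+\varepsilon^{-1-\alpha}I\bigr).
\end{equation}
For $1/2\le\lambda<1$ let $u_\lambda(t):=\lambda^\theta u(\lambda t)$.
If $\theta=0$, then $\RL u_\lambda+\lambda^\alpha Au_\lambda=g_{1-\alpha}u_0$, so that
$$
\RL(u-u_\lambda)+\lambda^\alpha(Au-Au_\lambda)=(1-\lambda^\alpha)\bigl(\RL u-g_{1-\alpha}u_0\bigr).
$$
If $\theta=\sigma$, homogeneity gives $\lambda^{-\sigma}\RL u_\lambda+Au_\lambda=g_{1-\alpha}u_0$, and the datum cancels:
$$
\RL(u-u_\lambda)+\lambda^\sigma(Au-Au_\lambda)=(1-\lambda^\sigma)\RL u.
$$
In both cases the right-hand side, call it $F_0$, satisfies $t^{1+\alpha}\|F_0(t)\|\le C(1-\lambda)(B+I)$ on $(0,T]$.

By \eqref{prod}, the function $z:=t(u-u_\lambda)$ satisfies the hypotheses of Lemma~\ref{Lmax} with $z(0)=0$ and
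$$
F=tF_0+\alpha\,g_{1-\alpha}*(u-u_\lambda).
$$
Put $W:=g_{1-\alpha}*u$. Splitting the integral at $t/2$ gives $t^\alpha\|W(t)\|\le C(B+I)$. Moreover,
$$
\bigl(g_{1-\alpha}*(u-u_\lambda)\bigr)(t)=\int_{\lambda t}^t\RL u(s)\,\dee s+(1-\lambda^{\theta+\alpha-1})W(\lambda t).
$$
Hence $t^\alpha\|F(t)\|\le C(1-\lambda)(B+I)$, and Lemma~\ref{Lmax} yields
$$
t\|u(t)-u(\lambda t)\|\le\|z(t)\|+(1-\lambda^\theta)\,t\|u(\lambda t)\|\le C(1-\lambda)(B+I),\qquad 0<t\le T.
$$
This says that $L\le C(B+I)$. Choosing $\varepsilon$ small in \eqref{BL}, we get $L+B\le CI$. At $t=T$ this gives \eqref{key1} and \eqref{key2}.

\emph{General data.} Let regular data $u_{0,k}$ tend to $u_0$ in $X$. The solutions $u_k$ converge in $X$, uniformly in $t$, to some $u$.
The bounds for $[u_k]_t$ pass to the limit, so $u$ is locally Lipschitz on $(0,\infty)$.
Apply Lemma~\ref{Lint} to $u_k-u$, and let $k\to\infty$ and then $\varepsilon\to0$. This shows that $\RL u_k(t)\to\RL u(t)$ in $X$ for every $t>0$.

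Consequently $\Phi(u_k(t))\to w:=-G\,\RL(u-u_0)(t)$ in $L^1$, and $u_k(t)\to\Phi^{-1}(w)$ in measure.
If $X=L^1$ or $X=L^1_\zeta$, this gives $u(t)=\Phi^{-1}(w)$.
If $X=H^{-1}$, then $\int_\Omega u_k\Phi(u_k)\,\dee x=(u_k,Au_k)_{H^{-1}}$ is bounded at time $t$. So $u_k(t)$ is uniformly integrable and converges in $L^1$, with the same conclusion.
Thus $u$ is an $X$-solution, and both estimates pass to the limit.
\end{proof}

\begin{remark}
If $u_0\in L^{p_0}(\Omega)$ with $p_0>\max\{1,N/2\}$, one approximating sequence serves for all three spaces, so the three solutions coincide.
In a smooth domain, the solutions of Lemma~\ref{Lreg} are also $H^{-1}$-solutions in the sense of \cite{A,BGI,K}, because $Au$ is bounded in $H^{-1}$.
Solutions in that sense depend continuously on the datum in $H^{-1}$ (see \cite{A}), so they agree with ours.
\end{remark}

\section{Proof of Theorem~\ref{T1}}\label{S4}
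By \eqref{key1} and Lemma~\ref{Lint}, in every admissible norm,
\begin{equation}\label{small}
\|R(t)\|\le C_\alpha\bigl(\varepsilon^{1-\alpha}\|u_0\|+\varepsilon^{-1-\alpha}\langle u\rangle_t\bigr),\qquad0<\varepsilon\le1/2.
\end{equation}
Let $X=L^1_\zeta$. Since $\psi$ in \eqref{adm} is arbitrary, Proposition~\ref{Pkey} and \eqref{R} give, a.e.\ in $\Omega$,
\begin{equation}\label{ptw}
G|u(t)|\le G|u_0|,\qquad t^\alpha|\Phi(u(t))|\le|V|+G|R(t)|\le C_\alpha G|u_0|.
\end{equation}
In particular, $\|u(t)\|_\infty\to0$ whenever $G|u_0|$ is bounded.

This applies to regular data. By density and contraction, $\|u(t)\|_X\to0$ for each of the three spaces $X$ and every $u_0\in X$.
Letting $t\to\infty$ and then $\varepsilon\to0$ in \eqref{small} proves (i).

By (i), $t^\alpha\Phi(u(t))\to V$ in $L^1(\Omega)$. For $p<\infty$, both claims in (ii) now follow from \eqref{ptw} and dominated convergence.
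If $G|u_0|\in L^\infty$, then $\|G|u(t)|\|_\infty$ is bounded and tends to zero.
Taking the supremum of \eqref{small} over the norms \eqref{adm} with $\|\psi\|_1=1$, we obtain $\|G|R(t)|\|_\infty\to0$.
This proves the first claim for $p=\infty$. The second follows because $r\mapsto r^{1/m}$ is uniformly continuous on bounded sets. \qed

\section{Proof of Theorem~\ref{T2}}\label{S5}
\subsection{Convergence in relative error}
Clearly (c) implies \eqref{exp}, which implies (b).
If (b) holds, then $u(t)\ge t^{-\sigma}S/2$ for some $t$, and the first bound in \eqref{ptw} gives (a).

From now on we assume (a), that is, $S\in Z$. By \eqref{ptw} we have $|u(t)|\le Ct^{-\sigma}S$ and $\|u(t)\|_Z\le C(1+t)^{-\sigma}$.
The norm of $Z$ is the supremum of the norms \eqref{adm} with $\int_\Omega\psi V\,\dee x=1$; we call such $\psi$ \emph{normalized}.
By \eqref{key2}, $u$ is locally Lipschitz from $(0,\infty)$ into $Z$ and, in the norm of $Z$,
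\begin{equation}\label{start}
[u]_t+\|R(t)\|_Z=O(t^{-\beta})\quad\text{as }t\to\infty,\qquad\text{for every }\beta<\min\{\sigma,1\}.
\end{equation}
Since $u=t^{-\sigma}S(1+GR/V)^{1/m}$, this proves (b). It remains to prove (c) and \eqref{rec}.

\subsection{Improving an approximation}
Let $\PP$ be the space of finite sums $P(t)=\sum t^{-\gamma}(\log t)^lf_{\gamma,l}$ with $\gamma\in\Lambda$, $l\ge0$, and $f_{\gamma,l}\in Z$. For $P\in\PP$ and large $t$, put
$$
u_P:=t^{-\sigma}S\,(1+GP/V)^{1/m}.
$$
We say that $P$ has \emph{order} $\beta\ge0$ if there is a constant $C$ such that, for all large $T$,
\begin{equation}\label{order}
\frac1T\int_T^{2T}|G(R-P)|\,\dee t\le CT^{-\beta}V\quad\text{a.e.\ in }\Omega.
\end{equation}

\begin{lemma}\label{Luniq}
Let $\phi\ge0$ be bounded, with compact support in $(0,\infty)$ and positive integral. Suppose that $Q\in\PP$ satisfies
$\bigl|\int\phi(\tau)\,GQ(T\tau)\,\dee\tau\bigr|\le CT^{-\beta}V$ for all large $T$.
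Then $t^{-\gamma}(\log t)^l=O(t^{-\beta})$ for every nonzero term $t^{-\gamma}(\log t)^lf$ of $Q$.
\end{lemma}
\begin{proof}
It suffices to treat the most slowly decaying term. The integral, divided by $T^{-\gamma}(\log T)^lV$, converges in $L^\infty$ to $(Gf/V)\int\phi(\tau)\tau^{-\gamma}\,\dee\tau$. This limit is nonzero because $G$ is injective.
\end{proof}

\begin{proposition}\label{Pstep}
Let $P\in\PP$ have order $\beta$, and suppose that $b:=\beta+\sigma$ is not an integer. Then there is $P^\sharp\in\PP$ of order $b$ such that
\begin{equation}\label{sup}
\|R(t)-P^\sharp(t)\|_Z=O\bigl(t^{-(1-\alpha)b/2}\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Below, $T$ is large, constants do not depend on $T$ or $x$, and $O_Z$ denotes a bound in the norm of $Z$.

\emph{Step 1: definition of $P^\sharp$.}
The coefficients of $GP/V$ are bounded functions. By Taylor's formula there is a finite sum
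$$
U=\one_{[1,\infty)}(t)\sum_{a,l} t^{-a}(\log t)^lU_{a,l},\qquad a-\sigma\in\Lambda\cup\{0\},\quad a\le b,\quad|U_{a,l}|\le CS,
$$
such that, for large $t$,
\begin{equation}\label{tay}
|U-u_P|+t|\partial_t(U-u_P)|\le Ct^{-b}S.
\end{equation}
By \eqref{start}, both $|GR|/V$ and $|GP|/V$ are eventually at most $1/2$. Hence $|u-u_P|\le Ct^{-\sigma}S\,|G(R-P)|/V$.
Therefore, by \eqref{order}, the function $e:=u-U$ satisfies
\begin{equation}\label{eav}
\frac1T\int_{T/8}^{2T}|e|\,\dee t\le CT^{-b}S.
\end{equation}
Also, $e$ is bounded in $Z$ on bounded time intervals. Summing \eqref{eav} over dyadic intervals, we obtain, for integers $k\ge0$,
$$
\Bigl\|\int_{T/8}^\infty s^k|e|\,\dee s\Bigr\|_Z\le CT^{k+1-b}\quad(k+1<b),\qquad
\Bigl\|\int_0^{T/8}s^k|e|\,\dee s\Bigr\|_Z\le CT^{k+1-b}\quad(k+1>b).
$$
We may thus define $\mu\in\PP$ by
$$
\mu(t):=\sum_{k+1<b}\kappa_k\,t^{-k-1}\int_0^\infty s^ke(s)\,\dee s.
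$$
For $s\le t/2$, the terms of \eqref{nu} with $k\ge K:=\lfloor b\rfloor$ add up to $O(s^Kt^{-K-1})$. The two moment bounds then give
\begin{equation}\label{past}
\int_0^{T/8}\nu(t-s)e(s)\,\dee s=t^{-\alpha}\mu(t)+O_Z(T^{-\alpha-b}),\qquad T/4\le t\le2T.
\end{equation}
Expand $-t^\alpha\RL U$ by Lemma~\ref{Lpow}, keep the terms $t^{-\gamma}(\log t)^l$ with $\gamma\le b$, and add $\mu$. Call the result $P^\sharp$.
Then $P^\sharp\in\PP$ and, by \eqref{R},
\begin{equation}\label{RP}
R-P^\sharp=-t^\alpha\RL e-\mu+O_Z(t^{-b}).
\end{equation}

\emph{Step 2: localization.}
Fix a smooth function $\eta_0$ with $0\le\eta_0\le1$, equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$. Let $\eta(t):=\eta_0(t/T)$ and
\begin{equation}\label{loc}
F:=\RL(\eta e)+\eta\,t^{-\alpha}(R-P^\sharp).
\end{equation}
Then $F=0$ for $t<T/4$. For $T/4\le t\le2T$, we use \eqref{prod}, \eqref{past}, and \eqref{RP}. The moment terms cancel, and
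$$
F(t)=\int_{T/8}^t\nu(t-s)\bigl(\eta(t)-\eta(s)\bigr)e(s)\,\dee s+O_Z(T^{-\alpha-b}).
$$
The integrand is bounded by $CT^{-1}(t-s)^{-\alpha}|e(s)|$, and for $t=T$ it vanishes when $s\ge T/2$. By \eqref{eav} and Fubini's theorem,
\begin{equation}\label{Fb}
\|F(T)\|_Z+\Bigl\|\frac1T\int_0^{2T}|F|\,\dee t\Bigr\|_Z\le CT^{-\alpha-b}.
\end{equation}

\emph{Step 3: $P^\sharp$ is close to $P$.}
By \eqref{eav},
$$
\Bigl|\int_0^{2T}(2T-t)\,\RL(\eta e)\,\dee t\Bigr|=\bigl|(g_{2-\alpha}*(\eta e))(2T)\bigr|\le CT^{2-\alpha-b}S.
$$
Multiply \eqref{loc} by $T^{\alpha-2}(2T-t)$ and integrate over $(0,2T)$. With $\phi(\tau):=[2-\tau]_+\tau^{-\alpha}\eta_0(\tau)$, we find
$$
\Bigl\|\int\phi(\tau)\,(R-P^\sharp)(T\tau)\,\dee\tau\Bigr\|_Z\le CT^{-b}.
$$
Since $P$ has order $\beta<b$, Lemma~\ref{Luniq} applies to $Q:=P^\sharp-P$. It gives $|GQ|+t|\partial_tGQ|\le Ct^{-\beta}V$.
Together with \eqref{tay}, this shows that $d:=U-u_{P^\sharp}$ satisfies $|d|+t|\partial_td|\le Ct^{-b}S$ for large $t$. Consequently
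\begin{equation}\label{db}
|\RL(\eta d)|=|g_{1-\alpha}*\partial_t(\eta d)|\le CT^{-\alpha-b}S\quad\text{on }(0,2T).
\end{equation}

\emph{Step 4: $P^\sharp$ has order $b$.}
The function $z:=\eta(u-u_{P^\sharp})=\eta e+\eta d$ is Lipschitz from $[0,2T]$ into $Z$ and vanishes near $0$. It satisfies
$$
\RL z+\eta\,t^{-\alpha}(R-P^\sharp)=F+\RL(\eta d).
$$
Let $\psi$ be normalized and $\rho=G\psi$. Multiply by
$\rho\sign(u-u_{P^\sharp})=\rho\sign G(R-P^\sharp)$
and integrate over $\Omega$. By \eqref{conv} and Lemma~\ref{Lkato},
$$
\RL\|\rho z\|_1+\eta\,t^{-\alpha}\int_\Omega\psi\,|G(R-P^\sharp)|\,\dee x\le\|\rho F\|_1+\|\rho\,\RL(\eta d)\|_1.
$$
Now integrate over $(0,2T)$. The first term contributes $(g_{1-\alpha}*\|\rho z\|_1)(2T)\ge0$ and can be dropped. By \eqref{Fb} and \eqref{db},
$$
\int_\Omega\psi\Bigl(\frac1T\int_T^{2T}|G(R-P^\sharp)|\,\dee t\Bigr)\dee x\le CT^{-b},
$$
with $C$ independent of the normalized $\psi$. This is \eqref{order} for $P^\sharp$ and $b$.

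\emph{Step 5: proof of \eqref{sup}.}
In the norm \eqref{adm} with normalized $\psi$, we have $[\eta e]_T=[e]_T\le C$ by \eqref{start}, and $\langle\eta e\rangle_T\le CT^{-b}$ by \eqref{eav}.
Lemma~\ref{Lint} with $\varepsilon=T^{-b/2}$, followed by the supremum over $\psi$, gives
$$
T^\alpha\|\RL(\eta e)(T)\|_Z\le CT^{-(1-\alpha)b/2}.
$$
Evaluating \eqref{loc} at $t=T$ and using \eqref{Fb}, we obtain \eqref{sup}.
\end{proof}

\subsection{Completion of the proof}
By \eqref{start}, $P=0$ has every order less than $\min\{\sigma,1\}$.
Apply Proposition~\ref{Pstep} repeatedly, lowering $\beta$ by less than $\sigma/2$ whenever $\beta+\sigma$ would be an integer.
We obtain $P_n\in\PP$ of orders $b_n\to\infty$ with $\|R-P_n\|_Z=O(t^{-(1-\alpha)b_n/2})$.

By Lemma~\ref{Luniq} with $\phi=\one_{[1,2]}$, the sums $P_n$ and $P_{n'}$ have the same terms with $\gamma<\min\{b_n,b_{n'}\}$. These common terms define the $f_{\gamma,l}$.
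Given $\beta>0$, choose $n$ with $(1-\alpha)b_n/2>\beta$. The terms of $P_n$ with $\gamma>\beta$ are $o(t^{-\beta})$, and (c) follows.

Finally, let $\sigma$ be irrational. Then no exponent $a$ in Step~1 is an integer, so by \eqref{pow} no logarithm is ever created.
The same formula shows that the coefficient of $t^{-a}$ in $P^\sharp$ is $-\Theta(a)U_{a,0}$. For $a<b$ we have $U_{a,0}=U_a$, since $P$ contains the correct terms with $\gamma<\beta$.
For $k+1<b$, the coefficient of $t^{-k-1}$ is
$$
\kappa_k\Bigl(\int_0^\infty s^ke\,\dee s+\sum_a\frac{U_{a,0}}{a-k-1}\Bigr)=\kappa_k\ {\rm f.p.}\!\int_0^\infty s^ku\,\dee s.
$$
This proves \eqref{rec}. \qed

\section{Proof of Theorem~\ref{T3}}\label{S6}
For (i), let $Y$ be either $H^{-1}(\Omega)$ or the space with norm $\|G|f|\|_\infty$. Both contain $L^{p_0}(\Omega)$ continuously, and $t^\sigma u(t)\to S$ in $L^\infty$ by Theorem~\ref{T1}.
For (ii), let $Y=Z$ and use (b).
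In each case the norm of $Y$ is admissible or a supremum of admissible norms. By Proposition~\ref{Pkey}, $u$ is bounded in $Y$ and, in the norm of $Y$,
\begin{equation}\label{Y}
t^\sigma u(t)\to S,\qquad [u]_t\le C\langle u\rangle_t=O(\omega(t)).
\end{equation}
Here $\omega$ is the function defined before Theorem~\ref{T3}. We first show that, for the pair $(\omega,f_*)$ defined there,
\begin{equation}\label{second}
R(t)/\omega(t)\to f_*\quad\text{in }Y.
\end{equation}
Applying $G$ to \eqref{second} gives (i).

\subsection{The case $m>\alpha$}
Here $\sigma<1$. By \eqref{Y}, the function $e:=u-t^{-\sigma}S$ satisfies $[e]_t=O(t^{-\sigma})$ and $\langle e\rangle_t=o(t^{-\sigma})$.
Lemma~\ref{Lint} gives $t^\alpha\RL e=o(t^{-\sigma})$. Since $R=-\Theta(\sigma)t^{-\sigma}S-t^\alpha\RL e$, we obtain \eqref{second}.

\subsection{The case $0<m\le\alpha$}
Here $t^{-\sigma}=o(\omega(t))$. For fixed $t$, let $z:=u\one_{[t/2,\infty)}$. Then $[z]_t=O(\omega(t))$ and $\langle z\rangle_t=o(\omega(t))$, so $t^\alpha\RL z(t)=o(\omega(t))$ by Lemma~\ref{Lint}.
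By \eqref{mar} and \eqref{nu},
$$
R(t)=t^\alpha\int_0^{t/2}\nu(t-s)u(s)\,\dee s+o(\omega)
=\frac{\kappa_0}{t}\int_0^{t/2}u\,\dee s+O\Bigl(\frac1{t^2}\int_0^ts\|u\|_Y\,\dee s\Bigr)+o(\omega).
$$
The middle term is $o(\omega)$. By \eqref{Y}, the integral $\int_0^{t/2}u\,\dee s$ equals $(S+o(1))\log t$ if $m=\alpha$, and converges in $Y$ if $m<\alpha$. This proves \eqref{second}.

\subsection{Nonnegative data and the case $m=\alpha/(1-\alpha)$}
Assume the hypotheses of (ii). We use the following consequence of \eqref{mar}.
If $y\ge0$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$, with $y(0)=0$ and $\RL y\le0$, then $y\equiv0$.
Indeed, $\RL y$ would be positive at a positive maximum of $y$ over $[0,T]$.

By \eqref{conv}, Lemma~\ref{Lkato}, and $u_0\ge0$, this applies to $y=\|\zeta[-u]_+\|_1$. So $u\ge0$.
Hence $f_*\ne0$ whenever $m\ne\alpha/(1-\alpha)$, and (ii) follows in that case from \eqref{second}.

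Now let $m=\alpha/(1-\alpha)$, that is, $\sigma=1-\alpha$. Apply Proposition~\ref{Pstep} with $P=0$, so that $U=\one_{[1,\infty)}t^{-\sigma}S$.
Since $\Theta(\sigma)=0$, formula \eqref{pow} shows that $P^\sharp=0$ as long as $b<1$. Thus $P=0$ has every order $\beta<1$.
Taking $\beta\in(1-\sigma,1)$, we have $1<b<2$ and
$$
P^\sharp=\frac{\kappa_0}{t}\Bigl(\int_0^\infty(u-U)\,\dee s-\frac{S}{1-\sigma}\Bigr)=\frac{\kappa_0}{t}\int_0^\infty\bigl(u-s^{-\sigma}S\bigr)\,\dee s.
$$
By Lemma~\ref{Luniq}, this is the part of the sum in (c) with $\gamma\le1$.

It remains to see that it is nonzero. The function $e:=u-t^{-\sigma}S$ satisfies
$$
\RL e+Au-A(t^{-\sigma}S)=0,\qquad t>0.
$$
By \eqref{conv} and Lemma~\ref{Lkato}, $y:=\|\zeta[e]_+\|_1$ satisfies $\RL y\le0$. Also $y(t)\to0$ as $t\to0$, because $u(t)\to u_0$ in $L^1_\zeta$ and $S>0$. Therefore $e\le0$.
Since $u$ is bounded in $L^1_\zeta$ near $t=0$ and $t^{-\sigma}S$ is not, $e\not\equiv0$. So $f_*\ne0$, and the proof is complete. \qed

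\section{Failure of the complete expansion for sign-changing data}\label{S7}
Let $m>1$ be so large that $a:=\sigma+\sigma/m<1-\alpha$. Choose $0\le V\in C_c^\infty(\Omega)$ with $V\not\equiv0$, and let $u_0:=-\Delta V/c_\alpha$.
By Theorem~\ref{T3}\,(i), uniformly in $\Omega$,
$$
t^\alpha u^m=V+t^{-\sigma}\bigl(V_1+o(1)\bigr),\qquad V_1:=-\Theta(\sigma)GS<0.
$$
Put $e:=u-t^{-\sigma}S$ and $E:=t^\alpha u^m-V-t^{-\sigma}V_1$.
The map $r\mapsto r^{1/m}$ is H\"older continuous with exponent $1/m$, and smooth away from $0$. So $t^ae(t)$ is uniformly bounded for large $t$, and
$$
t^ae(t)\to e_\infty:=-|V_1|^{1/m}\one_{\{V=0\}}\ne0\quad\text{in }L^1(\Omega).
$$
By \eqref{R}, $E=-t^\alpha G\,\RL e$. Since $\sigma<a<1-\alpha$, integration gives, in $L^1(\Omega)$,
$$
\int_0^ts^{-\alpha}E(s)\,\dee s=-(g_{1-\alpha}*Ge)(t)=-\frac{\Gamma(1-a)}{\Gamma(2-\alpha-a)}\,t^{1-\alpha-a}\bigl(Ge_\infty+o(1)\bigr).
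$$
Thus $\|E(t)\|_1$ is not $o(t^{-a})$. On the other hand, $a<\min\{2\sigma,1\}$, so $\Lambda$ has no point in $(\sigma,a]$.
Hence $t^\alpha u^m$ has no complete expansion with exponents in $\Lambda$, even in $L^1(\Omega)$.

\end{document}
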